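\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DL}{\bar D^0\Lambda_c^+}
\newcommand{\DsL}{\bar D^{*0}\Lambda_c^+}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Open-charm cross sections from the line shape of near-threshold
$J/\psi$ photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the cusps in near-threshold $J/\psi$ photoproduction constrain the
unmeasured reactions $\gamma p\to\bar D^{(*)0}\Lambda_c^+$, for which model
estimates range from about 5 to 200 nb.
From unitarity, time-reversal invariance, and analyticity we derive a closed
formula for the $\DL$ cross section in terms of the line shape of the
lower-lying channels.
The formula holds to all orders in rescattering and at finite distance from
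threshold, and it involves no couplings or form factors.
It is an equality for each photon multipole, where the $\DL$ inelasticity
follows as well.
For unpolarized data it is an optimal lower bound, exact through second order in
the open-charm momentum.
The bound extends to the sum of the $\DL$ and $\DsL$ cross sections.
The $J/\psi$ line shape alone suffices if $J/\psi p$ is the only relevant lower
channel, and we bound the error made otherwise.
Under this condition, the GlueX dip at $E_\gamma\simeq9.1$ GeV can be a loss of
flux to $S$-wave $\DL$ only if the latter cross section is below about 0.75 nb.
\end{abstract}

\maketitle

\section{Introduction}

The reaction $\gamma p\to J/\psi p$ close to threshold is widely used to extract
gluonic form factors of the proton~\cite{Mamo,Guo}.
It has been measured at Jefferson Lab by the GlueX~\cite{GlueX19,GlueX23},
$J/\psi$-007~\cite{Duran,Joosten}, and CLAS~\cite{CLAS} Collaborations.
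GlueX finds a dip near $E_\gamma=9.1$ GeV, between the $\DL$ and $\DsL$
thresholds, with a local significance of $2.6\sigma$.
The other two experiments see a smoother energy dependence.

Du {\it et al.}~\cite{Du} pointed out that open-charm loops produce cusps at
these thresholds and can spoil the gluonic interpretation.
Sakinah, Kim, and Choi~\cite{SKC} added such loops to Pomeron exchange and fitted
the cutoff masses to the data.
They predict open-charm cross sections of about 5 nb, to be compared with
$\gtrsim10$ nb from the spinless $K$-matrix fits of JPAC~\cite{JPAC} and with
the 100--200 nb that they quote for an earlier loop model.
Dynamical coupled-channel models have been applied in
Refs.~\cite{Zhang,Clymton}, and Ref.~\cite{Syamtomov} discusses degeneracies in
the gluonic fits.
In all of this work the link between the cusps and open-charm production is
provided by a particular parametrization of the amplitudes.

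Model-independent results on cusps go back to Wigner~\cite{Wigner},
Baz'~\cite{Baz}, and Breit~\cite{Breit}.
They connect the square-root terms on the two sides of a threshold with the cross
section of the new channel, at first order in its momentum $k$.
The possible shapes have recently been studied in Refs.~\cite{Dong,Sone}, and
Cabibbo~\cite{Cabibbo} showed how a cusp measures a rescattering amplitude.
First order is not sufficient here, because the GlueX dip lies at
$k\simeq0.42$ GeV.
At finite $k$, Le Couteur~\cite{LeCouteur} and Newton~\cite{Newton} related the
elements of a multichannel $S$ matrix by reversing the signs of the channel
momenta.
Their relations require complex amplitudes as input.

We apply the same sign reversal to cross sections and find that no phases are
needed.
The main result, Eq.~(\ref{eq:main}), expresses the open-charm cross section at
finite $k$ through the line shape of the lower channels.
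It allows for all spins, for arbitrary smooth backgrounds, and for
energy-dependent couplings.
Its leading term is the Wigner--Baz' relation, which we do not claim as new.
To our knowledge, the finite-energy formula, its optimality, and its
two-threshold form have not been given before.

Section~\ref{Sec:II} states the assumptions and contains the derivations.
Section~\ref{Sec:III} evaluates the results in a solvable example and in the
region of the GlueX dip.
Section~\ref{Sec:IV} gives a summary.

\section{Theoretical Framework}
\label{Sec:II}

We first work below the $\DsL$ threshold and write the center-of-mass (c.m.)
energy as
\begin{align}
W=\sqrt{M_D^2+k^2}+\sqrt{M_{\Lambda_c}^2+k^2}.
\end{align}
Below $W_0=M_D+M_{\Lambda_c}=4.151$ GeV ($E_\gamma=8.71$ GeV), we have
$k=i\kappa$ with $\kappa>0$.
The label $o$ denotes the $\DL$ states, and $h$ denotes the lower channels, that
is, all hadronic states already open below $W_0$.

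\subsection{Production amplitudes}
\label{Sec:II-1}

Let $F$ and $G$ be the vectors of partial-wave amplitudes for $\gamma p\to h$ and
$\gamma p\to o$.
To first order in the electric charge they obey~\cite{Watson,Aitchison}
\begin{align}
\Phi=P+iKR\,\Phi,\quad
\Phi=\begin{pmatrix}F\\G\end{pmatrix},\quad
R=\begin{pmatrix}1&0\\0&\rho\end{pmatrix},
\label{eq:K}
\end{align}
where $\rho=\mathrm{diag}(k^{2\ell+1})$.
The flux, the spin weights, and all phase-space factors that are smooth at $W_0$
are absorbed in the normalization, so that
\begin{align}
\sigma_h=F^\dagger F,\qquad \sigma_o=G^\dagger\rho\,G .
\end{align}
Different photon multipoles add incoherently in these total cross sections and
form separate blocks of Eq.~(\ref{eq:K}).
Each block contains a single $\DL$ state, since parity selects one of
$\ell=J\pm1/2$.
Only the $E1$ multipole with $J^P=1/2^-$ has $\ell=0$.
We take the number of states to be finite but otherwise arbitrary.

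We make two assumptions.
\begin{itemize}
\item[(i)] For real $W$, the matrix $K$ is real and symmetric and the vector $P$
is real.
This expresses unitarity and time-reversal invariance.
\item[(ii)] $K$ and $P$ are meromorphic in $k^2$ near a real interval that
contains $k^2=0$ and the energy of interest.
\end{itemize}
The interval may extend arbitrarily little below threshold, so left-hand cuts are
no obstacle.
Assumption (ii) neglects three-body thresholds such as $J/\psi p\pi$.
There is no Coulomb singularity, because $\bar D^0$ is neutral.
Closed channels, pentaquark poles, and the principal-value integrals of a
dynamical model~\cite{SatoLee} are all contained in $K$ and $P$.

With $\Omega=(1-iK_{hh})^{-1}$, the solution of Eq.~(\ref{eq:K}) is
\begin{align}
F&=F_0+ib\rho\,G, & G&=(1-ia\rho)^{-1}g,
\nonumber\\
F_0&=\Omega P_h, & g&=P_o+iK_{oh}F_0,
\nonumber\\
b&=\Omega K_{ho}, & a&=K_{oo}+iK_{oh}b .
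\label{eq:sol}
\end{align}
The quantities $F_0$, $b$, $g$, and $a$ depend on $k^2$ only, and we take them to
be finite at threshold.
In one multipole the hadronic $S$-matrix elements are
\begin{align}
S_{oo}=\frac{1+ia\rho}{1-ia\rho},\qquad
S_{ho}=\frac{2i\sqrt\rho\,b}{1-ia\rho}.
\label{eq:S}
\end{align}
Since $\im a=b^\dagger b$, the inelasticity $\eta=|S_{oo}|$ satisfies
$1-\eta^2=\|S_{ho}\|^2$.

A one-loop calculation such as that of Ref.~\cite{SKC} depends on the open-charm
production kernel and the transition kernel only through their product.
Multiplying the first by $\lambda$ and dividing the second by $\lambda$ leaves
every $J/\psi$ observable unchanged, while $\sigma_o$ changes by $\lambda^2$.
At that order the value of $\sigma_o$ therefore comes from the assumed vertices.
We will see that the full unitary amplitude has no such degeneracy.

\subsection{Line shapes}
\label{Sec:II-2}

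Let $\sigma_>(k)$ and $\sigma_<(\kappa)$ be the cross section $\sigma_h$ above and
below threshold.
By (ii), they have the unique meromorphic continuations
\begin{align}
\sigma_>(k)=F(k^*)^\dagger F(k),\quad
\sigma_<(\kappa)=F(i\kappa^*)^\dagger F(i\kappa).
\end{align}
For $k>0$ we write $F_\pm=F(\pm k)$ and $G_\pm=G(\pm k)$.
Then $\sigma_>(\pm k)=\|F_\pm\|^2$ and $\sigma_<(ik)=F_+^\dagger F_-$.
The line shape thus determines the three combinations
\begin{align}
\cN&\equiv\sigma_<(ik)-\sigma_>(k)=F_+^\dagger(F_--F_+),
\nonumber\\
\cD&\equiv\sigma_>(-k)-\sigma_>(k)=\|F_-\|^2-\|F_+\|^2,
\nonumber\\
\Delta&\equiv\cD-2\re\cN=\|F_--F_+\|^2 .
\label{eq:ND}
\end{align}
Identities between these functions are understood away from their isolated poles.

A form suited to fits follows from the decomposition $F=X+ikY$, where $X$ and $Y$
depend on $k^2$.
With $c_0=\|X\|^2$, $c_1+ic_2=X^\dagger Y$, and $c_3=\|Y\|^2$, we have
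\begin{align}
\sigma_>&=c_0-2k\,c_2+k^2c_3,
\nonumber\\
\sigma_<&=c_0-2\kappa\,c_1+\kappa^2c_3 .
\label{eq:shape}
\end{align}
The $c_i$ are real functions of $W$ without a branch point at $W_0$.
They are uniquely fixed by the line shape.
The odd parts of Eq.~(\ref{eq:shape}) give $c_2$ and $c_1$, and the even parts
give $c_0+k^2c_3$ and $c_0-k^2c_3$.
In these terms,
\begin{align}
\cN=2k(c_2-kc_3-ic_1),\quad \cD=4kc_2,\quad \Delta=4k^2c_3 .
\label{eq:NDc}
\end{align}

In one multipole, Eqs.~(\ref{eq:sol}) and (\ref{eq:S}) give
\begin{align}
F_+-F_-=\frac{2ib\rho\,g}{1+a^2\rho^2}=\frac{S_{ho}}{S_{oo}}\sqrt\rho\,G_+ .
\end{align}
For any subset $f$ of the lower channels it follows that
\begin{align}
\Delta_f=\sigma_o\,\frac{\|S_{fo}\|^2}{\eta^2}.
\label{eq:product}
\end{align}
This finite-energy form of the effect used in Ref.~\cite{Cabibbo} holds even for
complex $P$.
It fixes the product of a production rate and a conversion probability.
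The next step is to separate the two factors.

\subsection{Open-charm cross sections}
\label{Sec:II-3}

\subsubsection{$\DL$ channel}

Let $R_\pm=\mathrm{diag}(1,\pm\rho)$ and $\Phi_\pm=\Phi(\pm k)$.
Since $K$ and $P$ are even in $k$, both signs give the same source,
\begin{align}
P=(1-iKR_\pm)\Phi_\pm .
\label{eq:P}
\end{align}
Define $u_\pm=P^TR_\pm\Phi_\pm$, and let $r$ and $s$ each be $+$ or $-$.
Using (i) and inserting Eq.~(\ref{eq:P}), we obtain
\begin{align}
u_s&=P^\dagger R_s\Phi_s=\Phi_r^\dagger(1+iR_rK)R_s\Phi_s,
\nonumber\\
u_r^*&=\Phi_r^\dagger R_rP=\Phi_r^\dagger R_r(1-iKR_s)\Phi_s,
\nonumber\\
u_s&=P^TR_s\Phi_s=\Phi_r^T(1-iR_rK)R_s\Phi_s,
\nonumber\\
u_r&=\Phi_r^TR_rP=\Phi_r^TR_r(1-iKR_s)\Phi_s .
\end{align}
The matrix $K$ cancels in the sum of the first two lines and in the difference of
the last two:
\begin{align}
u_r^*+u_s&=\Phi_r^\dagger(R_r+R_s)\Phi_s,
\nonumber\\
u_s-u_r&=\Phi_r^T(R_s-R_r)\Phi_s .
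\end{align}
Written out, these relations are
\begin{subequations}
\label{eq:u}
\begin{align}
\re u_\pm&=\|F_\pm\|^2\pm G_\pm^\dagger\rho\,G_\pm,
\label{eq:ua}\\
u_+^*+u_-&=2F_+^\dagger F_-,
\label{eq:ub}\\
u_+-u_-&=2G_+^T\rho\,G_- .
\label{eq:uc}
\end{align}
\end{subequations}

Adding Eqs.~(\ref{eq:ub}) and (\ref{eq:uc}) and using Eq.~(\ref{eq:ua}) gives
$F_+^\dagger F_-=\|F_+\|^2+\sigma_o-G_+^T\rho\,G_-$.
Subtracting the two versions of Eq.~(\ref{eq:ua}) and using Eq.~(\ref{eq:uc})
gives $\cD=\sigma_o+G_-^\dagger\rho\,G_--2\re G_+^T\rho\,G_-$.
With $d=G_+^*-G_-$, these two results become
\begin{align}
\cN=G_+^T\rho\,d,\qquad \cD=d^\dagger\rho\,d .
\label{eq:key}
\end{align}
In particular $\cD\ge0$.
The odd term $-2kc_2=-\cD/2$ of the line shape can only lower the cross section,
and we call it the flux-loss term.
If $\cD$ vanishes identically, so do $\cN$ and $\Delta$, and the line shape has no
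threshold singularity.
We exclude this case.

Lagrange's identity applied to Eq.~(\ref{eq:key}) reads
\begin{align}
\sigma_o\cD-|\cN|^2=\sum_{m<n}\rho_m\rho_n
\left|G_{+m}^*d_n-G_{+n}^*d_m\right|^2,
\label{eq:Lagrange}
\end{align}
where $m$ and $n$ run over the components of $G$.
The right-hand side is nonnegative, and it is absent when $G$ has one component.
We arrive at
\begin{align}
\sigma_o\ \ge\ \cR&\equiv
\frac{|\sigma_<(ik)-\sigma_>(k)|^2}{\sigma_>(-k)-\sigma_>(k)}
\nonumber\\
&=k\,\frac{c_1^2+(c_2-kc_3)^2}{c_2},
\label{eq:main}
\end{align}
with equality for the line shape of any single multipole.
Equality also holds for the unpolarized line shape if open charm is produced only
in the $S$ wave, as assumed in Refs.~\cite{Du,JPAC}, whatever the number of
$J/\psi p$ waves.
In general, the sum of $\cR$ over separately measured multipoles is the exact
total $\DL$ cross section.

In one multipole, Eq.~(\ref{eq:product}) with $f=h$ gives
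$\eta^2=\sigma_o/(\sigma_o+\Delta)$.
Hence
\begin{align}
\eta^2=\frac{c_1^2+(c_2-kc_3)^2}{c_1^2+(c_2+kc_3)^2}.
\label{eq:eta}
\end{align}
The line shape therefore determines the hadronic inelasticity too, without
vector-meson dominance.

For unpolarized data, only one $\rho_m$ is of order $k$ and the others are
$O(k^3)$.
The right-hand side of Eq.~(\ref{eq:Lagrange}) is then $O(k^4)$.
If $c_2>0$ at threshold, it follows that $\sigma_o-\cR=O(k^3)$, or
\begin{align}
\sigma_o=k\,\frac{c_1^2+c_2^2}{c_2}-2k^2c_3+O(k^3).
\label{eq:expansion}
\end{align}
The first term is the Wigner--Baz' result.

\subsubsection{$\DsL$ channel}

At the second threshold the Wigner--Baz' relation cannot be applied to the
$J/\psi$ data, because the unobserved $\DL$ channel is already open.
This difficulty is avoided by crossing both thresholds together.

We now let $o$ contain all partial waves of $\DL$ and $\DsL$, with momenta $k_1$
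and $k_2$, and require (ii) on an interval containing both thresholds.
Let $\sigma_<$ be the line shape below both thresholds and $\sigma_>$ the line
shape above both.
Continuing $\sigma_<$ in $W$ along a path beneath the two branch points sends
$\kappa_j\to ik_j$.
Continuing $\sigma_>$ around a loop that encloses both sends $k_j\to-k_j$.
Equation~(\ref{eq:ND}) then holds with $F_\pm=F(\pm k_1,\pm k_2)$.
The steps from Eq.~(\ref{eq:P}) to Eq.~(\ref{eq:Lagrange}) used only that $\rho$
is positive and changes sign, so that
\begin{align}
&\sigma(\gamma p\to\DL)+\sigma(\gamma p\to\DsL)
\nonumber\\
&\qquad\ge\frac{|\sigma_<(ik_1,ik_2)-\sigma_>(k_1,k_2)|^2}
{\sigma_>(-k_1,-k_2)-\sigma_>(k_1,k_2)} .
\label{eq:two}
\end{align}

Polarization isolates the second channel when open charm is restricted to
$S$ waves.
For total $\gamma p$ helicity $3/2$, the only accessible open-charm state is
$\DsL$ with $J^P=3/2^-$.
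Equation~(\ref{eq:main}), with $k=k_2$ and the helicity-$3/2$ line shape, is then
an equality for the helicity-$3/2$ $\DsL$ cross section.

\subsection{Optimality}
\label{Sec:II-4}

We return to the $\DL$ threshold and show that (i) and (ii) imply no stronger
lower bound there.
Every line shape has $c_0\ge0$ and $c_2\ge0$ at threshold, and the Schwarz
inequality gives $c_1^2+c_2^2\le c_0c_3$.
Conversely, let $c_0,\dots,c_3$ be any real analytic functions with
\begin{align}
c_0>0,\quad c_2>0,\quad c_1^2+c_2^2<c_0c_3\quad\text{at }k=0 .
\label{eq:admissible}
\end{align}
We construct an amplitude that has this line shape near threshold and satisfies
$\sigma_o=\cR$.

Take one $\DL$ $S$ wave, one $J/\psi p$ state with $J^P=1/2^-$, and one $J/\psi p$
state of different $J^P$.
Choose
\begin{align}
&K_{hh}=0,\quad K_{oo}=0,\quad K_{ho}=(b,0)^T,
\nonumber\\
&P_h=(x/b,\chi)^T,\quad P_o=\gamma,
\label{eq:model}
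\end{align}
where $x$, $\gamma$, $b$, and $\chi$ are real functions of $k^2$.
Equation~(\ref{eq:sol}) gives
\begin{align}
F=\left(\frac{x/b+ikb\gamma}{1+kb^2},\ \chi\right)^T,\quad
G=\frac{\gamma+ix}{1+kb^2}.
\end{align}
With $z=k^2b^4$, the line-shape functions are
\begin{align}
c_2&=\frac{x^2+z\gamma^2}{(1-z)^2}, &
c_1&=\frac{x\gamma}{1-z},
\nonumber\\
c_3&=\frac{b^2(x^2+\gamma^2)}{(1-z)^2}, &
c_0&=\chi^2+\frac{x^2+z^2\gamma^2}{b^2(1-z)^2}.
\label{eq:system}
\end{align}
At $k=0$ this system is solved by
\begin{align}
x&=\sqrt{c_2}, & \gamma&=\frac{c_1}{\sqrt{c_2}},
\nonumber\\
b^2&=\frac{c_2c_3}{c_1^2+c_2^2}, &
\chi^2&=c_0-\frac{c_1^2+c_2^2}{c_3}.
\end{align}
By Eq.~(\ref{eq:admissible}), $x$, $b$, and $\chi$ are real and nonzero.
The Jacobian of $(c_2,c_1,c_3,c_0)$ with respect to $(x,\gamma,b,\chi)$ is
triangular at $k=0$, with diagonal entries $2x$, $x$, $2b(x^2+\gamma^2)$, and
$2\chi$.
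The implicit function theorem thus gives a real analytic solution of
Eq.~(\ref{eq:system}) near $k^2=0$.
This amplitude obeys (i) and (ii) and has one open-charm state, so it attains the
bound.

Adding a $P$-wave multipole with $K=0$ and $P_h=0$ raises $\sigma_o$ by $k^3P_o^2$
and does not change the line shape.
The unpolarized line shape therefore fixes the two terms in
Eq.~(\ref{eq:expansion}), and beyond them it gives a lower bound but no upper
bound.

\subsection{Unobserved channels}
\label{Sec:II-5}

So far $\sigma_h$ has been summed over all lower channels.
It may be replaced by the $J/\psi$ cross section when the other lower channels
decouple from the open-charm states.
We call this condition closure.
It is the setting of the JPAC analysis~\cite{JPAC}.

To control its violation, split $h$ into $J/\psi p$ and an unobserved part $u$.
The quantities in Eq.~(\ref{eq:ND}) are additive.
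In one multipole, Eq.~(\ref{eq:product}) gives $\Delta_u=\xi\Delta_\psi$, where
$\xi=\|S_{uo}\|^2/\|S_{\psi o}\|^2$.
The Schwarz inequality gives
$|\cN_u|\le\epsilon\equiv(\xi\,\sigma_u\Delta_\psi)^{1/2}$, and
$\cD_u=\Delta_u+2\re\cN_u$.
Inserting these in $\sigma_o=|\cN|^2/\cD$, we find
\begin{align}
\frac{(|\cN_\psi|-\epsilon)^2}{\cD_\psi+\xi\Delta_\psi+2\epsilon}
\le\sigma_o\le
\frac{(|\cN_\psi|+\epsilon)^2}{\cD_\psi+\xi\Delta_\psi-2\epsilon}.
\label{eq:robust}
\end{align}
The left inequality applies when $|\cN_\psi|>\epsilon$, and the right one when
its denominator is positive.

For $u=\eta_cp$, heavy-quark spin symmetry gives squared $S$-wave couplings in the
ratio $1:3$~\cite{Xiao}.
With the momentum ratio 1.4 at $W_0$, this suggests $\xi\simeq0.5$, so the
correction need not be small.
For light hadrons $\xi$ is suppressed by the Okubo-Zweig-Iizuka rule, but
$\sigma_u$ is large, and their omission remains an assumption.

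Some input of this kind is unavoidable.
Omitted channels make the effective source complex, as is the Pomeron term of
Refs.~\cite{SKC,Clymton}.
Consider any amplitude $X+ikY$ into one lower state, with $Y\ne0$ at threshold.
Take $K_{hh}=K_{oo}=0$, any constant $K_{ho}=b>0$, and
\begin{align}
P_h=X+ik^2b^2Y,\quad P_o=\frac{1-k^2b^4}{b}\,Y-ibP_h .
\end{align}
Equation~(\ref{eq:sol}) returns $F=X+ikY$ for every $b$, whereas
$\sigma_o=k|Y|^2(1-kb^2)^2/b^2$.
With an unrestricted complex source, even the complete $J/\psi$ amplitude leaves
the size of $\sigma_o$ undetermined.

Equation~(\ref{eq:product}) survives in that case, and its factor
$\|S_{\psi o}\|^2/\eta^2$ does not depend on the source.
It can be calibrated with the observed decays $\Lambda_b^0\to J/\psi pK^-$ and
$\Lambda_b^0\to\DL K^-$~\cite{LHCb19,LHCb23}, provided their source also obeys
(ii).
Only the $S$ wave contributes at lowest order, so
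\begin{align}
\sigma_o=\frac{c_3^{\gamma}(W_0)}{c_3^{\Lambda_b}(W_0)}\,
\frac{d\Gamma(\Lambda_b^0\to\DL K^-)}{dW}\left[1+O(k^2)\right].
\label{eq:calib}
\end{align}
Here $c_3^\gamma$ and $c_3^{\Lambda_b}$ are obtained by applying
Eq.~(\ref{eq:shape}) to the $J/\psi$ cross section and to the $J/\psi p$ mass
spectrum $d\Gamma/dW$.
This relation does not require closure.

\section{Numerical Results}
\label{Sec:III}

The numbers below are direct evaluations of closed formulas, with masses from
Ref.~\cite{PDG}.
No fit is performed, and closure is assumed throughout.
At $E_\gamma=9.1$ GeV we have $W=4.238$ GeV and $k=0.423$ GeV, and the $J/\psi p$
c.m.\ momentum is $p=0.557$ GeV.

We begin with an independent check of Eq.~(\ref{eq:main}).
Take constant parameters in Eq.~(\ref{eq:model}), but allow $K_{oo}=a_0$.
With $\phi=x/b$, $\nu=b\gamma-a_0\phi$, and $Q(k)=(1+kb^2)^2+k^2a_0^2$, the line
shape is
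\begin{align}
\sigma_>&=\chi^2+\frac{\phi^2+k^2\nu^2}{Q(k)},
\nonumber\\
\sigma_<&=\chi^2+\frac{(\phi-\kappa\nu)^2}{(1+\kappa a_0)^2+\kappa^2b^4}.
\end{align}
Substitution in Eq.~(\ref{eq:ND}) gives
\begin{align}
\cD=\frac{4kb^2(\phi^2+k^2\nu^2)}{Q(k)Q(-k)},\quad
|\cN|^2=\frac{k(x^2+\gamma^2)}{Q(k)}\,\cD .
\end{align}
Thus $\cR=k(x^2+\gamma^2)/Q(k)$, which equals $k|G|^2$ from Eq.~(\ref{eq:sol}).
The Wigner--Baz' relation misses the factor $1/Q(k)$.
For $|a_0|=1$ fm and $kb^2\ll1$, it overestimates $\sigma_o$ at 9.1 GeV by a
factor of 5.6.

We next derive limits for the $E1$, $J^P=1/2^-$ multipole that need only the size
of the measured cross section.
Write $\sigma_\pm=\|F_\pm\|^2$.
The Schwarz inequality $|\cN|^2\le\sigma_+\Delta$, together with
Eqs.~(\ref{eq:product}) and (\ref{eq:main}), gives
\begin{align}
\cD\le\sigma_+\frac{1-\eta^2}{\eta^2},
\label{eq:Dbound}
\end{align}
that is, $\sigma_-\le\sigma_+/\eta^2$.
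The triangle inequality $\sqrt\Delta\le\sqrt{\sigma_+}+\sqrt{\sigma_-}$ then gives
$\sigma_o(1-\eta)\le\sigma_+(1+\eta)$.
An inequality of this last type is known for the pion form
factor~\cite{Eidelman}.
Combining it with Eq.~(\ref{eq:Dbound}), we obtain for $\sigma_o>\sigma_+$
\begin{align}
\frac{\cD}{2}\le\frac{2\sigma_+^2\sigma_o}{(\sigma_o-\sigma_+)^2},\qquad
1-\eta^2\le\frac{4\sigma_+\sigma_o}{(\sigma_o+\sigma_+)^2}.
\label{eq:limits}
\end{align}
Both limits are attained by Eq.~(\ref{eq:model}) with $x=\chi=0$.
Both increase with $\sigma_+$, so $\sigma_+$ may be replaced by any upper limit on
the total $J/\psi$ cross section that is smaller than $\sigma_o$.
The spin-averaged cross section for $J/\psi p\to\DL$ in this wave is
\begin{align}
\sigma_{\rm diss}=\frac{\pi}{3p^2}(1-\eta^2)\simeq1.32\,(1-\eta^2)\ \text{mb}.
\end{align}

\begin{table}[t]
\caption{Upper limits from Eq.~(\ref{eq:limits}) at $E_\gamma=9.1$ GeV for a given
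$S$-wave $\DL$ cross section $\sigma_o$, assuming closure and a $J/\psi$ cross
section of at most 0.5 nb. Entries are rounded upward.}
\label{TAB1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\sigma_o$ (nb) & $\cD/2$ (nb) & $1-\eta^2$ & $\sigma_{\rm diss}$ (mb)\\
\hline
2 & 0.45 & 0.64 & 0.85\\
5 & 0.13 & 0.34 & 0.44\\
10 & 0.056 & 0.19 & 0.24\\
100 & 0.0051 & 0.020 & 0.027\\
200 & 0.0026 & 0.010 & 0.014
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{TAB1} lists these limits.
The values of $\sigma_o$ span the published estimates, although those refer to
different energies and are not all restricted to the $S$ wave.
A large open-charm cross section forces the flux-loss term to be small.
The absence of a drop above threshold is therefore no evidence for weak
open-charm production.
An $S$-wave cross section of 100 nb would also require the $J/\psi$ dissociation
cross section in this wave to be below 0.03 mb.

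In the dip, GlueX~\cite{GlueX23} measures about 0.2 nb, while a smooth
interpolation gives about 0.4 nb.
Suppose that the difference is the $S$-wave flux-loss term, so that
$\cD/2=0.2$ nb and $\sigma_+\le0.2$ nb.
The first inequality in Eq.~(\ref{eq:limits}) then gives
\begin{align}
\sigma_o\le(0.4+\sqrt{0.12})\ \text{nb}\simeq0.75\ \text{nb}.
\end{align}
This number uses central values and is not a confidence limit.
If the dip is confirmed and $\sigma_o$ is several nb at this energy, most of the
dip must have another origin.
It could come from the even terms of Eq.~(\ref{eq:shape}), which include the tail
of the closed $\DsL$ channel, from higher open-charm waves, or from a violation of
closure.

The existing data do not allow us to quote a value of $\sigma_o$ from
Eq.~(\ref{eq:main}).
The continuation is unique, but it amplifies experimental errors.
For $|\cN|=0.3$ nb, establishing $\sigma_o\ge5$ nb would require limiting the
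flux-loss term to 0.009 nb, well below the present uncertainties.

\section{Summary and Conclusions}
\label{Sec:IV}

We have replaced the model-dependent link between the cusps in $J/\psi$
photoproduction and open-charm production by an exact relation.
Under assumptions (i) and (ii), the line shape of the lower channels determines
the $\DL$ cross section and inelasticity in every multipole, through
Eqs.~(\ref{eq:main}) and (\ref{eq:eta}).
For unpolarized data the same expression is the best possible lower bound near
threshold, and Eq.~(\ref{eq:two}) extends the bound past the $\DsL$ threshold.
These results remove the scaling ambiguity of one-loop calculations.
They apply to every unitary parametrization with a real source, for any choice of
spin structure and form factors.

Two limitations remain.
Using the $J/\psi$ line shape alone requires closure, or enough information on the
other channels to apply Eq.~(\ref{eq:robust}), and we have shown that no
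determination is possible for an unrestricted complex source.
In addition, the present data are too coarse for the continuation, so we give
constraints on the open-charm cross sections and no new central value.

A finely binned scan around $E_\gamma=8.71$ GeV, fitted with
Eq.~(\ref{eq:shape}), would supply the required input.
Combined with a direct measurement of $\gamma p\to\DL$, it would test closure.
The $\Lambda_b^0$ spectra offer a second route through Eq.~(\ref{eq:calib}), which
remains valid for a complex Pomeron amplitude.

\end{document}
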